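\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\va}{\varphi}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\gc}{\gamma_{crit}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\title{A short proof of the spinorial Brezis--Nirenberg theorem,
and a counterexample in its resonant two-dimensional case}
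\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be the Dirac operator of a closed spin manifold of dimension $m\ge2$.
A theorem of Bartsch and Xu asserts that
\[
  D\psi=\la\psi+f(|\psi|)\psi+|\psi|^{\frac2{m-1}}\psi,
\]
with $f$ subcritical, has least energy solutions, and describes their energy
as a function of $\la$. We give a short proof based on a dual functional on
the range of $D-\la$. It covers every case of the theorem except the one where
$m=2$ and $\la$ is an eigenvalue of $D$. In that case the theorem is false, as
we show by a counterexample. For $m\ge3$ our proof also covers the nonpositive
eigenvalues, which were left open in the second part of the theorem.

\medskip
\noindent\textbf{MSC 2020:} Primary: 53C27; Secondary: 35R01

\noindent\textbf{Keywords.} Dirac operator; critical exponent; dual
variational principle; least energy solution; homogenization
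\end{abstract}

\section{Introduction}

Let $M$ be a closed Riemannian spin manifold of dimension $m\ge2$ with Dirac
operator $D$, and set $p=\frac{2m}{m-1}$, $q=\frac{2m}{m+1}$. We are concerned
with the equation
\begin{equation}\label{NLD}
  D\psi=\la\psi+f(|\psi|)\psi+|\psi|^{p-2}\psi. \tag{NLD}
\end{equation}
Write $\inp{\psi}{\va}=\Real\int_M(\psi,\va)$, let $|\cdot|_s$ be the
$L^s$-norm, and put $F(s)=\int_0^sf(t)t\,dt$. The solutions of \eqref{NLD} are
the critical points in $H^{1/2}$ of the strongly indefinite energy
\[
  \cl_\la(\psi)=\tfrac12\inp{(D-\la)\psi}{\psi}-\int_MF(|\psi|)-\tfrac1p|\psi|_p^p .
\]
A \emph{least energy solution} is a nontrivial solution that minimizes
$\cl_\la$ among all nontrivial solutions. Compactness is lost at the level
\[
  \gc=\frac{\La^m}{2m},\qquad\text{where }\La=\frac m2\,\mathrm{vol}(S^m)^{1/m}.
\]

For $f=0$ the equation is the counterpart of the problem of Brezis and
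Nirenberg \cite{BN}. Isobe \cite{Is} solved it by a dual method when $m\ge4$
and $0<\la\notin\spec(D)$. Bartsch and Xu \cite{BX} considered general $f$, all
dimensions, and eigenvalues $\la$. They minimize $\cl_\la$ on the
Nehari--Pankov manifold, take compactness from Isobe's blow-up analysis, and
estimate the minimum by a nonlinear projection onto $\ker(D-\la)$ followed by
a two-step reduction. We know of no other proof of their theorem.

We return to duality, and none of these tools is needed. The dual functional
has at most one critical point on each open ray, so the least energy is an
infimum of maxima over rays, and its monotonicity in $\la$ is that of the
resolvent. Compactness follows from a partition of unity and Fatou's lemma. We
choose the test spinor in the dual variable. The error then enters the
resolvent quadratically, and one computation serves for all dimensions and for
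both parts of the theorem. The proof occupies Sections~3--6 and~7.1.

The same computation shows that for $m=2$ a kernel of $D-\la$ may cost
$\eps^{2/3}$ at the concentration scale $\eps$, while the gain from $\la>0$ is
only $\eps|\ln\eps|$. In Section~7.2 we prove that the theorem does fail in
this case. That section is not used in the existence proof. Resonance is also
delicate for the scalar problem in dimension four \cite{HLWW}, and a similar
failure at $\la=0$ has been conjectured for certain tori \cite{KMP}.

The dual method goes back to Clarke and Ekeland \cite{CE}. It was used on the
range of an operator with kernel in \cite{BCN}, and for the scalar critical
problem in \cite{AS}. Our cut-off spinors are those of \cite{AGHM,Is,BX}, and
Lemma~\ref{lem:sob} is a localization in the manner of Aubin; compare
\cite{Ra}. The counterexample uses surfaces with many small necks, studied for
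the Laplacian in \cite{Kh,AP}, the oscillating test functions of \cite{CM},
and a stability theorem of Wang and Zhang \cite{WZ}.

\section{Statement of the main results}

Let $\dots<\la_{-1}<\la_0\le0<\la_1<\dots$ be the distinct eigenvalues of $D$.
The hypotheses on $f$ are numbered as in \cite{BX}.
\begin{itemize}
\item[$(f_1)$] $f\in C([0,\infty))$, $f\ge0$ and $f(0)=0$.
\item[$(f_2)$] $f(s)=o(s^{p-2})$ as $s\to\infty$.
\item[$(f_3)$] $g(s):=f(s)+s^{p-2}$ is strictly increasing.
\item[$(f_4)$] $f(s)s=o(F(s)^{1/q})$ as $s\to\infty$.
\item[$(f_5)$] $\displaystyle\frac{\eps^{m-1}}{|\ln\eps|^{\max\{3-m,0\}}}
  \int_0^{1/\eps}F\Big(\big(\eps(1+r^2)\big)^{-\frac{m-1}2}\Big)r^{m-1}dr\to\infty$
  as $\eps\to0^+$.
\end{itemize}

\begin{Thm}\label{thm:main}
Assume $(f_1)$--$(f_3)$. Let $I=(0,\infty)$, or $I=\R$ if $(f_5)$ holds as
well. If $m=2$, remove $\spec(D)$ from $I$. Then for each $\la\in I$ there is
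a least energy solution $\psi_\la$ of \eqref{NLD}, and
$0<\cl_\la(\psi_\la)<\gc$. The energy $\cl_\la(\psi_\la)$ is continuous and
nonincreasing on each set $I\cap[\la_k,\la_{k+1})$. If $\la\nearrow\la_k$
within $I$, then $\psi_\la\to0$ in $H^{1/2}$ and $\cl_\la(\psi_\la)\searrow0$.
\end{Thm}

Theorem~2.1 of \cite{BX} makes these assertions a) for $\la>0$ under
$(f_1)$--$(f_3)$, and b) for $\la\notin\{\la_k:k\le0\}$ when $f\in C^1$,
$f'(s)>0$ for $s>0$, and $(f_1)$, $(f_4)$, $(f_5)$ hold. The hypotheses of b)
imply ours. Indeed, $(f_3)$ is clear, and $(f_4)$ says that $(F^{1/p})'\to0$,
whence $F(s)=o(s^p)$ and $f(s)s=o(s^{p-1})$. Thus Theorem~\ref{thm:main}
contains both parts, apart from the case $m=2$, $\la=\la_k>0$. This case has
to be excluded.

\begin{Thm}\label{thm:counter}
There are a closed connected spin surface and $\alpha>0$ with the following
property. If $f$ satisfies $(f_1)$--$(f_3)$ and
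$f(s)\le\alpha\min\{s^2,s^{1/2}\}$, then \eqref{NLD} with $\la=\la_1$ has no
nontrivial solution of energy at most $\gc$.
\end{Thm}

\begin{Rem}
a) On this surface the least energy is below $\gc$ on $(\la_1,\la_2)$, by
Theorem~\ref{thm:main}. So either there is no least energy solution at
$\la_1$, or the least energy is discontinuous on $[\la_1,\la_2)$. With $f=0$
this contradicts part a) of \cite[Theorem~2.1]{BX}, and with
$f(s)=\alpha s^2/(1+s^{3/2})$ it contradicts part b). We do not decide whether
solutions of higher energy exist at $\la_1$.

b) The step that fails in \cite[Section~7.1]{BX} is the bound
$|T_\la\va|_1\lesssim|\va|_1$, where $\va$ is the test spinor and $T_\la\va$
its best $L^p$-approximation in $\ker(D-\la)$. For $m=2$ and
$e\in\ker(D-\la)$, this bound and the equation defining $T_\la\va$ would give
$\inp{|\va|^2\va}{e}=O(\eps^{3/2}|\ln\eps|)$. In general this quantity has
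order $\eps^{1/2}$.

c) For $m\ge3$ and under $(f_5)$, Theorem~\ref{thm:main} includes
$\la=\la_k\le0$. This answers the second question of
\cite[Remark~2.2\,c)]{BX} in these dimensions. For $F(s)=\alpha s^r$ with
$\alpha>0$ and $2<r<p$ one may take $I=\R$ even if $m=2$; see
Remark~\ref{rem:power}.
\end{Rem}

\section{Preliminaries on spinors}

We refer to \cite{Gi} for the standard facts about $D$. Let $P_\la$ be the
$L^2$-projection onto $\ker(D-\la)$ and $X_\la=\{u\in L^q:P_\la u=0\}$. Let
$K_\la$ be the inverse of $D-\la$ on $X_\la$, extended by zero on the kernel.
It is symmetric, and by elliptic theory it is bounded from $L^q$ to
$W^{1,q}\subset H^{1/2}\subset L^p$.

In normal coordinates and the Bourguignon--Gauduchon trivialization one has
\begin{equation}\label{eq:normal}
  D\va=D_{\R^m}\va+O\big(|x|^2|\partial\va|+|x||\va|\big),\qquad
  d\mathrm{vol}=(1+O(|x|^2))\,dx;
\end{equation}
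see \cite{AGHM}. The eigenvalue estimates of Hijazi \cite{Hi} and B\"ar
\cite{Ba} on the sphere are equivalent (see \cite{Am}) to the conformally
invariant inequality
\begin{equation}\label{eq:sharp}
  \La\inp{D\va}{\va}\le|D\va|_q^2
\end{equation}
for $\va\in W^{1,q}$ on $S^m$, or with compact support in $\R^m$.

\begin{Lem}\label{lem:sob}
If $\psi_n\rightharpoonup0$ in $W^{1,q}$ on $M$, then
$\La\inp{D\psi_n}{\psi_n}\le|D\psi_n|_q^2+o(1)$.
\end{Lem}

\begin{proof}
Let $\eta>0$. By \eqref{eq:normal} and \eqref{eq:sharp},
$\La\inp{D\va}{\va}\le|D\va|_q^2+\eta|\nabla\va|_q^2$ whenever $\va$ is
supported in a sufficiently small ball. Choose finitely many smooth functions
$\chi_i$ supported in such balls with $\sum\chi_i^2=1$. As $q<2$, Minkowski's
inequality gives $\sum|\chi_iv|_q^2\le|v|_q^2$ for all $v$. Since $\psi_n\to0$
in $L^2$,
\[
  \La\inp{D\psi_n}{\psi_n}=\La\sum_i\inp{D(\chi_i\psi_n)}{\chi_i\psi_n}
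  \le|D\psi_n|_q^2+\eta|\nabla\psi_n|_q^2+o(1).
\]
The number $\eta$ was arbitrary.
\end{proof}

\section{The Palais--Smale condition}

From now on we assume $(f_1)$--$(f_3)$. Let $H(r)=\max_{s\ge0}(rs-G(s))$ be the
Legendre transform of $G(s)=F(s)+s^p/p$. The maximum is attained at $s=H'(r)$,
the solution of $g(s)s=r$. Hence $H'(r)/r=1/g(s)$ is strictly decreasing,
$H'(r)\le r^{q-1}$, and $H'(r)\sim r^{q-1}$ as $r\to\infty$. Taking
$s=r^{q-1}$ and $s=H'(r)$, respectively, we find
\begin{equation}\label{eq:H}
  \tfrac1qr^q-F(r^{q-1})\le H(r)\le\tfrac1qr^q-F(H'(r)).
\end{equation}
The function $E(r)=H(r)-\frac12rH'(r)=\int_0^r\big(\frac{H'(t)}t-\frac{H'(r)}r\big)t\,dt$
is continuous, and
\begin{equation}\label{eq:E}
  E(0)=0,\qquad E(r)>0\ \text{ for }r>0,\qquad E(r)\sim\frac{r^q}{2m}\ \text{ as }r\to\infty .
\end{equation}
The dual functional is
\[
  J_\la\in C^1(X_\la),\qquad J_\la(u)=\int_MH(|u|)-\tfrac12\inp{K_\la u}{u}.
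\]
The map $\Theta(u)=H'(|u|)u/|u|$ inverts $\psi\mapsto g(|\psi|)\psi$. Thus
$\psi$ solves \eqref{NLD} if and only if $\psi\in W^{1,q}$ and $u=(D-\la)\psi$
satisfies $\psi=\Theta(u)$. In that case
\begin{equation}\label{eq:sol}
  \inp{K_\la u}{u}=\inp{\psi}{u}=\int_MH'(|u|)|u|,\qquad
  \cl_\la(\psi)=J_\la(u)=\int_ME(|u|).
\end{equation}

The following weak form of the Palais--Smale condition is all that we need.

\begin{Prop}\label{prop:PS}
Let $\mu_n\to\la$, $\psi_n\in W^{1,q}$ and $u_n=(D-\mu_n)\psi_n$. Suppose that
$|\psi_n-\Theta(u_n)|_p\to0$ and $J_{\mu_n}(u_n)\to c\in(0,\gc)$. Then
\eqref{NLD} has a nontrivial solution with $\cl_\la(\psi)\le c$.
\end{Prop}

\begin{proof}
We have $\int_ME(|u_n|)=c+o(1)+o(|u_n|_q)$. By \eqref{eq:E}, $u_n$ is bounded
in $L^q$. So $\psi_n$ is bounded in $L^p$, and therefore in $W^{1,q}$. Along a
subsequence $\psi_n\to\psi$ weakly in $W^{1,q}$, in $L^2$ and a.e., and
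$\Theta(u_n)\to\psi$ a.e. Then $u_n\to u:=g(|\psi|)\psi$ a.e.\ and weakly in
$L^q$. Hence $\psi$ is a solution, and $\cl_\la(\psi)=\int_ME(|u|)\le c$ by
Fatou's lemma.

Suppose that $\psi=0$. Then $u_n\to0$ a.e., so only large values of $|u_n|$
contribute to the limits of $\int_ME(|u_n|)$, $\int_MH'(|u_n|)|u_n|$ and
$|u_n|_q^q$. The behavior of $E$ and $H'$ at infinity gives $|u_n|_q^q\to2mc$
and $\inp{\psi_n}{u_n}\to2mc$. Lemma~\ref{lem:sob} yields
$2mc\,\La\le(2mc)^{1+1/m}$, that is, $c\ge\gc$. This is a contradiction.
\end{proof}

\section{The min-max scheme}

For $\la\in\R$ we define
\[
  c(\la)=\inf_{u\in X_\la\setminus\{0\}}\ \sup_{t>0}J_\la(tu).
\]
The supremum is finite exactly when $\inp{K_\la u}{u}>0$, and then
$J_\la(tu)\to-\infty$ as $t\to\infty$.

\begin{Prop}\label{prop:minmax}
\begin{itemize}
\item[\rm a)] If $\psi\ne0$ solves \eqref{NLD} and $u=(D-\la)\psi$, then
  $\cl_\la(\psi)=\max_{t>0}J_\la(tu)\ge c(\la)$.
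\item[\rm b)] $c(\la)>0$. If $c(\la)<\gc$, there is a least energy solution,
  and its energy is $c(\la)$.
\end{itemize}
\end{Prop}

\begin{proof}
a) The function $t^{-1}\frac d{dt}J_\la(tu)$ is decreasing, and it vanishes at
$t=1$ by \eqref{eq:sol}.

b) By $(f_1)$ and $(f_2)$, $\int_MG(|\va|)=o(|\va|_p^2)$ as $\va\to0$ in $L^p$.
Let $C$ be the norm of $K_\la:L^q\to L^p$. Given $u\in X_\la$ with $|u|_q=r$,
choose $\va$ with $|\va|_p=Cr$ and $\inp{u}{\va}=Cr^2$. Then
\[
  J_\la(u)\ge\inp{u}{\va}-\int_MG(|\va|)-\tfrac12Cr^2=\tfrac12Cr^2-o(r^2).
\]
So $J_\la\ge b>0$ on some sphere around $0$, and $c(\la)\ge b$.

If $\sup_tJ_\la(tu)$ is finite, the mountain pass theorem without compactness
\cite[Theorem~2.2]{BN} provides a Palais--Smale sequence at a level between $b$
and this supremum. A diagonal choice gives $u_n\in X_\la$ with
$J_\la'(u_n)\to0$ and $J_\la(u_n)\to c\in[b,c(\la)]$. The dual of $X_\la$ is
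$L^p/\ker(D-\la)$, so there are $e_n\in\ker(D-\la)$ with
$|\Theta(u_n)-K_\la u_n-e_n|_p\to0$. Apply Proposition~\ref{prop:PS} to
$\psi_n=K_\la u_n+e_n$, and use a).
\end{proof}

\section{Test spinors and auxiliary estimates}

Fix a unit spinor $\psi_0$ and set, on $\R^m$,
\[
  \psi_\eps(x)=\frac{(m\eps)^{\frac{m-1}2}}{(\eps^2+|x|^2)^{\frac m2}}\,(\eps-x)\cdot\psi_0,
  \qquad b_\eps(x)=\Big(\frac{\eps}{\eps^2+|x|^2}\Big)^{\frac{m-1}2}.
\]
Direct computation gives $D_{\R^m}\psi_\eps=|\psi_\eps|^{p-2}\psi_\eps$,
$|\psi_\eps|_p^p=\La^m$, $|\psi_\eps|=m^{\frac{m-1}2}b_\eps$ and
$|x||\partial\psi_\eps|\lesssim b_\eps$. Let $\chi$ be a cut-off function in a
normal coordinate ball of $M$, equal to $1$ near the center. Integrals of
$b_\eps$ are taken over this ball unless stated otherwise. Put
\[
  \va=\chi\psi_\eps,\qquad w=|\va|^{p-2}\va,\qquad u=w-P_\la w\in X_\la,\qquad
  a_\eps=|\va|_2^2,\qquad\tau=\eps^{\frac{m-1}2}.
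\]
Then $a_\eps$ has exact order $\eps|\ln\eps|^{\max\{3-m,0\}}$, so
$\tau^2=o(a_\eps)$. Since $b_\eps=O(\tau)$ away from the center, the bounded
measures $b_\eps^2dx/a_\eps$ concentrate there. Together with H\"older's
inequality this shows
\begin{equation}\label{eq:conc}
  \int|x|\,b_\eps^2=o(a_\eps),\qquad|b_\eps|_q^2=o(a_\eps).
\end{equation}
Moreover $|\va|_1+|w|_1\lesssim\tau$. From \eqref{eq:normal} and
$|x|^2b_\eps^p\le\eps b_\eps^2$ we get $|w|_q^q=|\va|_p^p=\La^m+o(a_\eps)$.

\begin{Lem}\label{lem:K}
$\inp{K_\la u}{u}=\La^m+\la a_\eps+o(a_\eps)$.
\end{Lem}

\begin{proof}
By \eqref{eq:normal}, $R=D\va-w$ satisfies $|R|\lesssim|x|b_\eps$. We have
$w=(D-\la)\va+z$ with $z=\la\va-R$, and therefore
\[
  \inp{K_\la u}{u}=\inp{K_\la w}{w}
  =\inp{\va}{w}+\inp{\va}{z}-2\inp{P_\la\va}{z}+\inp{K_\la z}{z}.
\]
The first term is $|\va|_p^p$. By \eqref{eq:conc} the second is
$\la a_\eps+o(a_\eps)$, and the last two are $O(|b_\eps|_q^2)=o(a_\eps)$.
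\end{proof}

\begin{Prop}\label{prop:below}
$c(\la)<\gc$ for all $\la\in I$.
\end{Prop}

\begin{proof}
The function $\La^m(t^q/q-t^2/2)$ attains its maximum $\gc$ only at $t=1$.
Since $H(r)\le r^q/q$, and both $|u|_q^q$ and $\inp{K_\la u}{u}$ tend to
$\La^m$, it suffices to show $J_\la(tu)<\gc$ for $t\in[\frac12,2]$ and small
$\eps$.

The function $H'$ is increasing, and it is subadditive because $H'(r)/r$
decreases. As $|P_\la w|_\infty\lesssim|w|_1\lesssim\tau$, we obtain
\[
  \int_MH(t|u|)-\int_MH(t|w|)\lesssim\tau|\va|_1+\tau H'(\tau).
\]
Now \eqref{eq:H} and Lemma~\ref{lem:K} give, uniformly in $t\in[\frac12,2]$,
\begin{equation}\label{eq:test}
  J_\la(tu)\le\gc-\frac{\la t^2}2a_\eps-\int_MF\big(H'(t|w|)\big)+O(\tau H'(\tau))+o(a_\eps).
\end{equation}
The term $\tau H'(\tau)$ is absent if $\la\notin\spec(D)$. It is at most
$\tau^q=\eps^{m(m-1)/(m+1)}$, which is $o(a_\eps)$ if $m\ge3$. Since $F\ge0$,
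this settles the case $\la>0$.

Assume $(f_5)$, which says that $a_\eps^{-1}\int_{|x|<1}F(b_\eps)\,dx\to\infty$.
Where $|\va|$ is large we have $H'(t|w|)\ge|\va|/4$, so
$F(H'(t|w|))\ge F(|\va|/4)-C|\va|^2$ everywhere. For a small fixed $\theta>0$
and $|x|\le1$,
\[
  |\va(\theta x)|\ge b_\eps(\theta x)=\theta^{-\frac{m-1}2}b_{\eps/\theta}(x)\ge4b_{\eps/\theta}(x).
\]
Hence $a_\eps^{-1}\int_MF(|\va|/4)\to\infty$, and \eqref{eq:test} proves the
claim whatever the sign of $\la$.
\end{proof}

\begin{Rem}\label{rem:power}
Let $m=2$ and $F(s)=\alpha s^r$ with $\alpha>0$, $2<r<4$. Then
$\tau H'(\tau)\lesssim\eps^{r/(2r-2)}$ and
$\int_MF(|\va|/4)\gtrsim\eps^{2-r/2}$. As $\frac r{2r-2}>2-\frac r2$,
\eqref{eq:test} gives $c(\la)<\gc$ for all $\la\in\R$.
\end{Rem}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:main}}

By Propositions \ref{prop:minmax} and \ref{prop:below}, for $\la\in I$ there is
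a least energy solution $\psi_\la$, and its energy is $c(\la)\in(0,\gc)$.

Let $\la_k\le\la<\mu<\la_{k+1}$. Then $X_\la\subset X_\mu=L^q$, and expansion
in eigenspinors shows that $\inp{K_\mu u}{u}\ge\inp{K_\la u}{u}$ on $X_\la$.
Hence $c(\mu)\le c(\la)$.

For fixed $u$, $\sup_tJ_\la(tu)$ is a finite convex function of the number
$\inp{K_\la u}{u}>0$, and this number is continuous in
$\la\in(\la_k,\la_{k+1})$. So $c$ is upper semicontinuous there. Being
nonincreasing, it is continuous from the left. If $\mu_n\searrow\la\in I$, then
$0<\lim c(\mu_n)\le c(\la)<\gc$. Proposition~\ref{prop:PS}, applied to
$\psi_{\mu_n}$, and Proposition~\ref{prop:minmax}\,a) give
$c(\la)\le\lim c(\mu_n)$. So $c$ is continuous from the right.

Finally let $\la\nearrow\la_k$. Testing with an eigenspinor for $\la_k$ and
using $H(r)\le r^q/q$, we get $c(\la)\lesssim(\la_k-\la)^m$. By \eqref{eq:E}
and \eqref{eq:sol}, $u_\la=(D-\la)\psi_\la\to0$ in $L^q$. Thus
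$\psi_\la=\Theta(u_\la)\to0$ in $L^p$, hence in $W^{1,q}$ and in $H^{1/2}$.
\qed

\subsection{Proof of Theorem \ref{thm:counter}}

Now $m=2$, $p=4$, $q=\frac43$, $\La^2=4\pi$ and $\gc=\pi$. We first prove the
analogue of the theorem for a system of coupled round spheres. We then realize
the coupling by many small necks.

\paragraph{Bubbles.}
Under conformal changes we give spinors the weight $\frac12$ and right-hand
sides the weight $\frac32$. This preserves the equation $D\psi=u$ and the
quantities $|\psi|_4$, $|u|_q$, $\inp{\psi}{u}$. The \emph{chart at}
$c\in S^2$ is the stereographic coordinate with $x(c)=0$ and metric
$(1+|x|^2/4)^{-2}|dx|^2$. In this chart the Green's function of $D$ with pole
$c$ is Clifford multiplication by $-x/(2\pi|x|^2)$. A \emph{bubble} with scale
$\eps$ and center $y$ is a spinor
\[
  \Phi(x)=\frac{\sqrt{2\eps}\,(\eps-(x-y))\cdot\psi_0}{\eps^2+|x-y|^2},\qquad|\psi_0|=1.
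\]
We write $B=D\Phi=|\Phi|^2\Phi$, so that $|B|_q^q=\inp{\Phi}{B}=4\pi$. Every
bubble has $y=0$ and $\eps\le2$ in a suitable chart. The spectrum of $D$ on
$S^2$ is $\Z\setminus\{0\}$. The eigenspace for $1$ has complex dimension two
and consists of Killing spinors; those of length one are the bubbles with
$y=0$, $\eps=2$.

We use the stability theorem \cite[Theorem~1.1]{WZ}: there is $C>0$ such that
\begin{equation}\label{eq:WZ}
  \inf_{t>0,\ \Phi\text{ a bubble}}|D\va-tD\Phi|_q^2
  \le C\big(|D\va|_q^2-\La\inp{D\va}{\va}\big)\qquad\text{for all }\va\in W^{1,q}(S^2).
\end{equation}
The weighted remainder in the next lemma is of the type introduced in \cite{FZ}.

\begin{Lem}\label{lem:stab}
On a finite disjoint union of conformal spheres let $\cg=D^{-1}$,
$|v|_q^q=4\pi$ and $\Delta=4\pi-\inp{\cg v}{v}$. There is a bubble $\Phi$ on one
of the spheres such that $\rho=v-B$ and $W=(|B|+|\rho|)^{2/3}$ satisfy
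\begin{equation}\label{eq:stab}
  |\rho|_q^2+\int|\rho|^2/W\le C\Delta
\end{equation}
with an absolute constant $C$. If the total area is $V\ge1$ and $0<\eps\le2$, then
\begin{equation}\label{eq:barrier}
  |\Phi|_2^2\lesssim\eps^{3/4}\ \text{ and }\ \eps^{1/2}\lesssim|\rho|_1
  \qquad\Longrightarrow\qquad\eps^{2/3}\lesssim V^{1/3}\Delta .
\end{equation}
\end{Lem}

\begin{proof}
Let $v_i$ be the restrictions of $v$ to the spheres and $a_i=|v_i|_q^q$, with
$a_1$ the largest. By \eqref{eq:sharp},
$\inp{\cg v}{v}\le\sum a_i^{3/2}/\La\le\sqrt{4\pi a_1}$. It follows that
$4\pi-a_1\le2\Delta$ and $|v_1|_q^2-\La\inp{\cg v_1}{v_1}\le\La\Delta$. Hence
\eqref{eq:WZ} gives $|v-tB|_q^2\lesssim\Delta$ for some $t$ and $B$. Since
$|v|_q=|B|_q$, we may take $t=1$.

The Hessian of $\frac34|z|^{4/3}$ is at least $\frac13|z|^{-2/3}$. By Taylor's
formula,
\[
  \frac16\int|\rho|^2/W\le\tfrac34|v|_q^q-\tfrac34|B|_q^q-\inp{\Phi}{\rho}
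  =\tfrac12\big(\Delta+\inp{\cg\rho}{\rho}\big)\lesssim\Delta .
\]
Under the hypotheses of \eqref{eq:barrier} we have
$\int W\le|\Phi|_2^2+V^{1/3}|\rho|_1^{2/3}\lesssim V^{1/3}|\rho|_1^{2/3}$. The
Cauchy--Schwarz inequality gives $|\rho|_1^2\lesssim\Delta\int W$, so
$|\rho|_1^{4/3}\lesssim V^{1/3}\Delta$.
\end{proof}

\paragraph{The limit problem.}
Let $S$ consist of $2N$ copies of $S^2$, called sheets, divided into two groups
of $N$. For a spinor $\psi=(\psi_a)$ on $S$, let $(\ca\psi)_a$ be the average
of the $\psi_b$ over the group not containing $a$. Put
\[
  \la_*=1/N,\qquad D_\infty=D-(1-\la_*)\ca .
\]
The operator $\ca$ commutes with $D$ and has eigenvalues $0,\pm1$. So
$D_\infty$ is invertible, and its smallest positive eigenvalue is $\la_*$. The
eigenspace $\ck$ consists of the spinors that equal one and the same Killing
spinor on all sheets.

\begin{Lem}\label{lem:limit}
For large $N$ the equation $D_\infty\psi=\la_*\psi+|\psi|^2\psi$ has no solution
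with $0<|\psi|_4^4\le4\pi$.
\end{Lem}

\begin{proof}
Constants in this proof do not depend on $N$. Given such a solution, choose
$t\ge1$ so that $v=t|\psi|^2\psi$ has $|v|_q^q=4\pi$. Then $v\perp\ck$ and
$\inp{(D_\infty-\la_*)^{-1}v}{v}=t^2|\psi|_4^4\ge4\pi$.

On a joint eigenspace other than $\ck$, with $D=\ell$, the operator
$(D_\infty-\la_*)^{-1}-\cg$ equals $\theta/(\ell(\ell-\theta))$. Here
$\theta=1$, $\la_*$, $2\la_*-1$ for $\ca=1$, $0$, $-1$. These values are at most
$2/\ell^2$, $2\la_*/\ell^2$ and $0$, respectively. Let $\Pi$ be the average over
all sheets, and write $v=B+\rho$ as in Lemma~\ref{lem:stab}, with $y=0$ and
$\eps\le2$. Then $|\Phi|_2^2\lesssim\eps^{3/4}$, and
\[
  \Delta\le\frac2N|\cg v|_2^2+2|\Pi\cg v|_2^2
  \lesssim\frac1N|\Phi|_2^2+\frac1N\Big(\sum_a|\rho_a|_q\Big)^2
  \lesssim\frac{\eps^{3/4}}N+\frac{\Delta}{\sqrt N}.
\]
Let $\kappa\in\ck$ have the same $\psi_0$ as $\Phi$. In the round metric
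\[
  \Real(\Phi,\kappa)=\sqrt{2\eps}\,\frac{\eps+|x|^2/2}{\eps^2+|x|^2}\ge\sqrt{\eps/2}.
\]
Hence $\eps^{1/2}\lesssim\inp{\Phi}{\kappa}=\inp{B}{\kappa}=-\inp{\rho}{\kappa}\le|\rho|_1$,
and \eqref{eq:barrier} gives $\eps^{2/3}\lesssim N^{1/3}\Delta$. Altogether
$0<\Delta\lesssim N^{-1/2}\Delta$, which is impossible for large $N$.
\end{proof}

\paragraph{The surfaces.}
Fix such an $N$. From now on constants may depend on $N$, but not on the large
integer $n$. For each pair $\{a,b\}$ of sheets from different groups choose $n$
points of $S^2$, equidistributed as $n\to\infty$. Do this so that all $N^2n$
points have mutual distances at least $5d$, where $d$ is a fixed small multiple
of $n^{-1/2}$. Set
\[
  \de=\frac{2(1-\la_*)}{Nn},
\]
so that $\de$ is comparable to $d^2$. For each point $c$ belonging to
$\{a,b\}$, remove the hole $\{|x|<\de\}$, in the chart at $c$, from both sheets.
Glue the two boundary circles by $x\mapsto x^*=-\de^2x/|x|^2$, and call the
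result a \emph{neck}. If the two groups are given opposite orientations, we
obtain a closed connected Riemann surface $M_n$.

The gluing map has the spin lift
\[
  (T\psi)(x)=-\frac{\de\,x}{|x|^2}\cdot\psi(x^*),\qquad T^2=1,\qquad DT=\frac{\de^2}{|x|^2}\,TD,
\]
and this defines a spin structure on $M_n$. Let $\Omega$ be $S$ without the
holes. Spinors on $M_n$ are the spinors $h$ on $\Omega$ whose jump
$[h]=h_a-Th_b$ vanishes on all circles. We write $\|[h]\|$ for the
$L^2(\partial\Omega)$-norm of the jump. For $h\in W^{1,q}(\Omega)$ we compute
$Dh$ in $\Omega$, and extend both $h$ and $Dh$ by zero.

The round metrics form a Lipschitz conformal metric on $M_n$, in which we take
all norms. The smooth metric of $M_n$ is obtained by multiplying it by $z_n^2$,
with functions $z_n\to1$ uniformly. By conformal covariance the operator
$D-\la_1$ of the smooth metric becomes $A_n=D-\la_1(M_n)z_n$.

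For a neck $j$, let $\Sigma_j\supset\Omega$ be obtained from $S$ by forming
this neck only, and let $\Sigma_0=S$. Each $\Sigma_j$ is a disjoint union of
conformal spheres. By the formulas for the Green's function and for $T$, the
kernel of $\cg_j=D^{-1}$ on $\Sigma_j$ is $O(1/\dist)$. The index $i$ will run
over the holes that do not belong to the neck $j$. Hole $i$ has center $c_i$
and boundary $\Gamma_i$, and lies in the disc $U_i=\{|x|<d\}$. Let $\mu_j$ be
area on $\Omega$ plus arc length on these $\Gamma_i$, and let $\|\cdot\|_j$ be
the norm of $L^2(\mu_j)$.

We need two estimates. Both use that the length of $\Gamma_i$ is comparable to
the area of $U_i$. First, suppose that $\eps\ge0$ and $\eps+\dist(y,c_i)\ge d$
for all $i$, with distances taken in $\Sigma_j$ or in $S$. Comparing each
$\Gamma_i$ with $U_i$ gives, for $\theta>0$,
\begin{equation}\label{eq:mu}
  \int_{\dist(x,y)<t}\frac{d\mu_j(x)}{(\eps+\dist(x,y))^\theta}
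  \lesssim\int_0^{t+2d}\frac{r\,dr}{(\eps+r)^\theta}.
\end{equation}
Second, let $\vartheta=\min\{1,\de/|x|\}^{1/4}$ on each $U_i$ and $\vartheta=0$
elsewhere. Then
\begin{equation}\label{eq:trace}
  \|\cg_j\rho\|_j^2\lesssim|\rho|_{6/5}^2+\sum_i|\vartheta\rho|_{L^q(U_i)}^2\lesssim|\rho|_q^2 .
\end{equation}
To see this, let $Y(x)=\int|\rho(y)|\dist(x,y)^{-1}dy$. Young's inequality gives
$|Y|_2\lesssim|\rho|_{6/5}$, which controls the area part. On $\Gamma_i$, the
part of $\rho$ outside $U_i$ contributes pointwise at most $C\inf_{U_i}Y$, so
it is controlled by $|Y|_2$ as well. The part in $\{|x|<2\de\}$ contributes at
most $C|\vartheta\rho|_{L^q(U_i)}$ in $L^2(\Gamma_i)$, by the scale invariant
trace embedding $\dot W^{1,4/3}(\R^2)\to L^2(\Gamma_i)$. The rest contributes
at most $C\de^{1/2}\int_{2\de<|x|<d}|\rho|/|x|\lesssim|\vartheta\rho|_{L^q(U_i)}$,
by H\"older's inequality.

\begin{Lem}\label{lem:hom}
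\begin{itemize}
\item[\rm a)] $\|h\|_0\lesssim|h|_2+|Dh|_q+\|[h]\|$ for $h\in W^{1,q}(\Omega)$.
\item[\rm b)] Suppose that $|h_n|_2+|Dh_n|_q$ is bounded and $\|[h_n]\|\to0$.
  Then, along a subsequence, $h_n\to h$ in $L^2(S)$ and
  $Dh_n\rightharpoonup D_\infty h$ in $L^q(S)$.
\end{itemize}
\end{Lem}

\begin{proof}
a) By \eqref{eq:trace} we may subtract $\cg_0Dh$ and assume $Dh=0$. Then the two
components of $h$ on $\{\de<|x|<d\}$ have Laurent expansions, one holomorphic
and one antiholomorphic. Split $h=h^++h^-$ into nonnegative and negative
powers. The two parts are orthogonal on each circle $|x|=r$, and the mean of
$|h^+|^2$ over this circle is nondecreasing in $r$. Therefore
$\int_{\Gamma_i}|h^+|^2\lesssim\de d^{-2}\int_{U_i}|h|^2$. On the circles $T$ is
unitary and exchanges the two parts. So the norm of $h_a^-$ there is at most the
norm of $h_b^+$ plus that of the jump. Now sum over the holes.

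b) Let $\nu$ be the normal pointing into $\Omega$. Then $h_n=\cg_0\sigma_n$,
where $\sigma_n=Dh_n+\nu\cdot h_n\,ds$ is a bounded sequence of measures by a).
Hence $h_n$ is precompact in $L^1$. By a) and the dual of \eqref{eq:trace} it is
bounded in $L^4$. So we may assume $h_n\to h$ in $L^2$.

Let $\xi$ be a smooth spinor on $S$, and let $\zeta\in C_c^\infty([0,1))$ equal
$1$ near $0$. Define $\xi_n$ by adding to $\xi$, around each hole $c$ of a sheet
$a$ that is glued to a sheet $b$, the term
\[
  -\zeta(|x|/d)\,\frac{\de\,x}{|x|^2}\cdot\xi_b(c).
\]
Then $\xi_n$ is bounded, $\xi_n\to\xi$ in $L^4$, and $\|[\xi_n]\|=O(\de)$. The
Euclidean Dirac operator maps the added term to
$\de\,\zeta'(|x|/d)\,\xi_b(c)/(d|x|)$. This is bounded and has integral
$-2\pi\de\,\xi_b(c)$. Since $2\pi\de\cdot n/4\pi=(1-\la_*)/N$, equidistribution
gives $D\xi_n\rightharpoonup D_\infty\xi$ in $L^2$. In Green's formula the
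boundary terms of glued circles cancel up to the jumps. Hence
$\inp{Dh_n}{\xi_n}=\inp{h_n}{D\xi_n}+o(1)\to\inp{h}{D_\infty\xi}$.
\end{proof}

\begin{Lem}\label{lem:lin}
\begin{itemize}
\item[\rm a)] $\la_1(M_n)\to\la_*$, and each $\kappa\in\ck$ is the $L^2$-limit of
  a uniformly bounded sequence $e_n\in\ker A_n$.
\item[\rm b)] For large $n$, all $j$, and all $v\in L^q(\Omega)$ orthogonal to $\ker A_n$,
  \[
    \inp{A_n^{-1}v}{v}\le\inp{\cg_jv}{v}+C\|\cg_jv\|_j^2 .
  \]
\end{itemize}
\end{Lem}

\begin{proof}
a) The resolvent at $\mathrm i$ of the Dirac operator of $M_n$ is unitarily
equivalent to $R_n=z_n^{1/2}(D-\mathrm iz_n)^{-1}z_n^{1/2}$, which we extend by
zero to $L^2(S)$. By Lemma~\ref{lem:hom}\,b), $w_n\rightharpoonup w$ implies
$R_nw_n\to(D_\infty-\mathrm i)^{-1}w$. So $R_n$ converges in norm, and
eigenvalues and spectral projections converge, with multiplicities. On a surface
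the quaternionic structure makes all complex multiplicities even, and
$\dim\ck=2$. Thus $\la_1(M_n)$ is the only eigenvalue near $\la_*$, and
$\ker A_n$ converges to $\ck$ in $L^2$.

On $\Sigma_j$ we have $e_n=\cg_j\sigma_{n,j}$, where
\begin{equation}\label{eq:sigma}
  \sigma_{n,j}=\la_1(M_n)z_ne_n+\sum_i\nu\cdot e_n\,ds|_{\Gamma_i},
  \qquad|\sigma_{n,j}|\lesssim|e_n|\,\mu_j .
\end{equation}
Given $y\in\Omega$, let $j$ be the nearest neck on its sheet. H\"older's
inequality and \eqref{eq:mu} with $\eps=0$, $\theta=\frac32$ give
$|e_n(y)|\lesssim|e_n|_{L^3(\mu_j)}\le|e_n|_\infty^{1/3}\|e_n\|_0^{2/3}$. Hence
$|e_n|_\infty\lesssim\|e_n\|_0$, which is bounded by Lemma~\ref{lem:hom}\,a).

b) For $h\in W^{1,q}(\Omega)$ orthogonal to $\ker A_n$ we have
\begin{equation}\label{eq:gap}
  \|h\|_0\lesssim|A_nh|_q+\|[h]\|.
\end{equation}
Otherwise, by Lemma~\ref{lem:hom}\,a), there would be such $h_n$ with
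$|h_n|_2=1$ for which the right-hand side tends to $0$. By
Lemma~\ref{lem:hom}\,b) their limit would be a unit vector of $\ck$ orthogonal
to $\ck$.

Let $\phi=\cg_jv$, and solve $A_n\psi=v$ on $M_n$ so that $h=\psi-\phi$ is
orthogonal to $\ker A_n$. Then $A_nh=\la_1(M_n)z_n\phi$ in $\Omega$ and
$[h]=-[\phi]$, and this jump vanishes on the neck $j$. So
$\|h\|_0\lesssim\|\phi\|_j$ by \eqref{eq:gap}, and consequently
$|Dh|_2\lesssim\|\phi\|_j$. Green's formula gives
\[
  \inp{\psi-\phi}{v}=\inp{Dh}{\phi}+\sum_i\Real\int_{\Gamma_i}(\nu\cdot h,\phi)
  \lesssim\|\phi\|_j^2 .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:counter}]
We show that $M_n$ and $\alpha=1/n$ have the required property for some $n$.
Suppose not. Then each $M_n$ carries a nontrivial solution $\psi$ of energy at
most $\pi$, for some $f\le\frac1n\min\{s^2,s^{1/2}\}$. We suppress the index $n$
and pass to subsequences freely.

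We have $u:=A_n\psi=(1+o(1))|\psi|^2\psi$ uniformly, and
$|\psi|_4^4\le4\pi+o(1)$. Lemma~\ref{lem:lin}\,b) and \eqref{eq:trace} give
$|\psi|_4^4\lesssim|\psi|_4^6$, so $|\psi|_4\gtrsim1$. Let $v=tu$ with $t>0$ and
$|v|_q^q=4\pi$; then $t$ is bounded. By Lemmas \ref{lem:hom}\,b) and
\ref{lem:limit}, $\psi\to0$ in $L^2$, and so $v\to0$ in $L^{6/5}$.

By Proposition~\ref{prop:minmax}\,a) the dual functional is at most $\pi$ at
$v$. With the lower bound in \eqref{eq:H} and Lemma~\ref{lem:lin}\,b), this
gives for every $j$
\begin{equation}\label{eq:key}
  \Delta_j:=4\pi-\inp{\cg_jv}{v}\lesssim\|\cg_jv\|_j^2+\frac1n\int\min\{|v|^{4/3},|v|^{5/6}\}.
\end{equation}
Note that $T$ maps a bubble with parameters $(\eps,y)$ to one with parameters
\begin{equation}\label{eq:inv}
  \de^2(\eps,-y)/(\eps^2+|y|^2).
\end{equation}

\emph{Step 1. There is a neck $j$ with $\Delta_j\to0$ such that the bubble $\Phi$
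given by Lemma~\ref{lem:stab} on $\Sigma_j$ lives on the two sheets joined by
$j$. On one of them, called the first, its parameters in the chart of the neck
satisfy}
\begin{equation}\label{eq:pos}
  \de^2\le\eps^2+|y|^2\to0,\qquad\eps+\dist(y,c_i)\ge d\quad\text{for all }i.
\end{equation}

Suppose first that for some neck $j$ the integral of $|\psi|^4$ over the part
$\{|x|<\de^{3/4}\}$ of its two sheets stays away from $0$. Take a logarithmic
cut-off function $\zeta$ that equals $1$ there, is supported in the part
$Z=\{|x|\le\de^{2/3}\}$ of the two sheets, and has $|\nabla\zeta|_2\to0$. Then
$D(\zeta\psi)=\zeta|\psi|^2\psi+o(1)$ in $L^q(\Sigma_j)$. By \eqref{eq:sharp} and
H\"older's inequality,
\[
  \sqrt{4\pi}\int\zeta^2|\psi|^4\le\Big(\int_Z|\psi|^4\Big)^{1/2}\int\zeta^2|\psi|^4+o(1).
\]
Hence $\int_Z|\psi|^4\to4\pi$, the integral over the complement of $Z$ tends to
$0$, and $t\to1$. A second such cut-off $\tilde\zeta$, between the radii
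$\de^{2/3}$ and $\de^{3/5}$, satisfies $D(\tilde\zeta\psi)=v+o(1)$ in
$L^q(\Sigma_j)$. So $\Delta_j\to0$. By \eqref{eq:stab}, $B$ has all but $o(1)$ of
its $L^q$-mass in $Z$. Using \eqref{eq:inv}, name the sheets so that
$\eps^2+|y|^2\ge\de^2$. Then $\eps+|y|\lesssim\de^{2/3}$, and \eqref{eq:pos}
follows.

If there is no such neck, then $\max_i|\vartheta v|_{L^q(U_i)}\to0$. Since $q<2$,
\eqref{eq:trace} and \eqref{eq:key} give $\Delta_j\to0$ for every choice of $j$.
Let $\Phi_0$ be the bubble for $\Sigma_0$, centered at $y_0\in S$ with scale
$\eps_0\le2$. As $v\to0$ in $L^{6/5}$, we have $\eps_0\to0$. Let $j$ be the neck
nearest to $y_0$ on that sheet. Identify the corresponding component of
$\Sigma_j$ with this sheet, by mapping the second sheet into the hole. Then both
$B$ and $B_0$ are $o(1)$-close to $v$ in $L^q$. Therefore $\eps/\eps_0\to1$,
$\dist(y,y_0)=o(\eps)$, and $B$ has mass $o(1)$ in the hole. This gives
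\eqref{eq:pos} again.

\medskip
\emph{Step 2. $\Delta_j\lesssim\eps^{3/4}$.}
By \eqref{eq:inv} and \eqref{eq:pos}, on the second sheet $\Phi$ has scale at
most $\eps$ and center in the closed hole. So \eqref{eq:mu} applies on both
sheets, and direct integration gives
\[
  \|\Phi\|_j^2+|\Phi|_2^2+\int|\Phi|^{5/2}\lesssim\eps^{3/4}.
\]
On each disc $\{|x|<d/2\}\subset U_i$ the function $|\Phi|$ is comparable to a
constant, whence $\int\vartheta^4|\Phi|^4\lesssim\de/d\to0$. Also $|B|_1\to0$ and
$|\rho|_q\to0$. By \eqref{eq:trace}, H\"older's inequality and \eqref{eq:stab},
\[
  \|\cg_j\rho\|_j^2\lesssim\big(|W|_{3/2}+|\vartheta^2W|_2\big)\int|\rho|^2/W=o(\Delta_j).
\]
Distinguishing the cases $|\rho|\le|B|$ and $|\rho|>|B|$, we see that
$\min\{|v|^{4/3},|v|^{5/6}\}\lesssim|\Phi|^{5/2}+|\rho|^2/W$. So \eqref{eq:key}
becomes $\Delta_j\lesssim\eps^{3/4}+o(\Delta_j)$.

\medskip
\emph{Step 3. $\eps^{2/3}\lesssim\Delta_j$.}
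We may assume that the position of the neck converges to $c\in S^2$, and that its
chart, the spinor $\psi_0$ of the bubble, and the bounded spinor
\[
  \psi_1=\frac{\de\,(\eps+y)\cdot\psi_0}{\eps^2+|y|^2}
\]
converge. We keep the names $\psi_0,\psi_1$ for the limits. Since Clifford
multiplication is skew, $\Real(\psi_1,\psi_0)\ge0$. Let $\cg(\cdot,c)$ be the
Green's function of $S^2$. The formulas for $\Phi$ and $T\Phi$ show that, locally
uniformly away from $c$, the spinor $\Phi/(2\pi\sqrt{2\eps})$ converges to
$\cg(\cdot,c)\psi_0$ on the first sheet and to $\cg(\cdot,c)\psi_1$ on the second.

Take $\kappa\in\ck$ with $\kappa(c)=\psi_0$, and $e_n$ as in
Lemma~\ref{lem:lin}\,a). The measure $\sigma_{n,j}$ in \eqref{eq:sigma} differs by
mass $O(\de)$ from $\sigma_{n,0}$, which is $D$ applied to $e_n$ as a distribution
on $S$. Hence $\sigma_{n,j}\rightharpoonup D\kappa=\kappa$. By \eqref{eq:mu} with
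$\theta=1$, the discs of radius $r$ around $c$ contribute $O(r)+o(1)$ to
$\eps^{-1/2}\inp{\Phi}{\sigma_{n,j}}$. Therefore
\[
  \frac{\inp{B}{e_n}}{2\pi\sqrt{2\eps}}=\frac{\inp{\Phi}{\sigma_{n,j}}}{2\pi\sqrt{2\eps}}
  \longrightarrow\Real\big(\psi_0+\psi_1,\kappa(c)\big)\ge1 .
\]
Since $\inp{v}{e_n}=0$ and $e_n$ is uniformly bounded, it follows that
$\eps^{1/2}\lesssim|\rho|_1$. Now apply \eqref{eq:barrier}.

\medskip
Steps 2 and 3 contradict each other, because $\eps\to0$.
\end{proof}

\end{document}
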